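\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{eucal}

\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Int}{\operatorname{Int}}

\begin{document}

\baselineskip 16pt

\title{A short proof of Skiba's theorem on the intersection\\
of the $\F$-maximal subgroups of a finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Skiba showed that, for a hereditary saturated formation $\F$, the
$\F$-hypercentre is the intersection of the $\F$-maximal subgroups in every
finite group exactly when $\F$ satisfies the boundary condition. We give a short
proof of this theorem and of its soluble version. Both implications rest on one
commutator inclusion. The proof needs no reduction to a minimal counterexample,
no faithful simple module and no distinction between abelian and non-abelian
chief factors. The only theorem of formation theory that it quotes is that of
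Gasch\"utz, Lubeseder and Schmid.
\end{abstract}

\section{Introduction}

By a group we always mean a finite group. We write $\pi(G)$ for the set of prime
divisors of $|G|$ and, if $\X$ is a class of groups, $\pi(\X)$ for the union of
the sets $\pi(G)$ with $G\in\X$. A group outside $\X$ whose proper subgroups all
lie in $\X$ is \emph{$\X$-critical}.

A \emph{formation} is a class of groups closed under homomorphic images and
finite subdirect products. Let $\F$ be a non-empty formation. Then $G^{\F}$ is
the least normal subgroup of $G$ with quotient in $\F$. One calls $\F$
\emph{hereditary} if it is closed under subgroups, and \emph{saturated} if
$G/\Phi(G)\in\F$ implies $G\in\F$.

Two further normal subgroups of $G$ are attached to $\F$. The first,
$\Int_{\F}(G)$, is the intersection of the \emph{$\F$-maximal} subgroups of $G$,
that is, of the maximal members of the set of subgroups lying in $\F$. To define
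the second, call a chief factor $V$ of $G$ \emph{$\F$-central} if
$V\rtimes(G/C_G(V))\in\F$, and call a normal subgroup \emph{$\F$-hypercentral}
if all chief factors of $G$ below it are $\F$-central. The product of the
$\F$-hypercentral normal subgroups is the \emph{$\F$-hypercentre} $Z_{\F}(G)$.
Since $\F$-centrality is invariant under $G$-isomorphisms, the Jordan--H\"older
theorem shows that $Z_{\F}(G)$ is itself $\F$-hypercentral.

When $\F$ consists of the nilpotent groups, a theorem of Baer \cite{Baer} gives
$$\Int_{\F}(G)=Z_{\F}(G) \eqno(*)$$
for all $G$. In 1995 Shemetkov asked which hereditary saturated formations share
this property. Skiba \cite{Sk} gave the answer in the following terms. For
$p\in\pi(\F)$, let $\F(p)$ be the smallest formation containing $X/O_{p',p}(X)$
for all $X\in\F$, and put
$$F(p)=\{X \mid X^{\F(p)} \text{ is a $p$-group}\}.$$

{\bf Definition} \cite{Sk}. The \emph{boundary condition} for $\F$ requires that
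$\F$ contain all $F(p)$-critical groups, for all $p\in\pi(\F)$. The
\emph{boundary condition in the class of all soluble groups} requires this only
of the soluble $F(p)$-critical groups.

\medskip

{\bf Theorem A} (Skiba). {\sl For a hereditary saturated formation $\F$ with
$\pi(\F)\ne\varnothing$, the boundary condition is necessary and sufficient for
$(*)$ to hold in all groups $G$.}

\medskip

{\bf Theorem B} (Skiba). {\sl For a hereditary saturated formation $\F$ with
$\pi(\F)\ne\varnothing$, the boundary condition in the class of all soluble
groups is necessary and sufficient for $(*)$ to hold in all soluble groups $G$.}

\medskip

The purpose of this note is to simplify the proofs. We read both theorems off
from the following statements about a single group.

\medskip

{\bf Theorem C.} {\sl Suppose that $\F$ is a hereditary saturated formation with
$\pi(\F)\ne\varnothing$ and that $G$ is a group.}

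(a) $Z_{\F}(G)\le\Int_{\F}(G)$.

(b) {\sl Let $V$ be a chief factor of $G$ below $\Int_{\F}(G)$ and let
$p\in\pi(V)$. Then $p\in\pi(\F)$, and if all $F(p)$-critical subgroups of
$G/C_G(V)$ lie in $\F$, then $V$ is $\F$-central.}

(c) {\sl If $p\in\pi(\F)$ and $X$ is any $F(p)$-critical group outside $\F$,
then $(*)$ fails in the regular wreath product $C_p\wr X$.}

\medskip

In \cite{Sk}, sufficiency is proved by a six-step reduction of a minimal
counterexample, followed by an argument for a non-abelian minimal normal
subgroup. The shortest earlier route that we know is contained in Murashka's
work on solubly saturated formations; see steps (1)--(4) of the proof of
\cite[Theorem 2]{M1}, and also \cite[Theorem 5]{M2}. He refines a chief factor
$V$ of $G$ into chief factors of an $\F$-maximal subgroup, applies the local
criterion for $\F$-centrality \cite[Lemma 2.2]{Sk} to each piece, and then
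reassembles the pieces. The last step uses stability groups if $V$ is abelian
and a direct decomposition if it is not. For necessity, these papers choose a
smallest critical group outside the formation, show that it is monolithic with
trivial $O_p$, and extend a faithful simple module by it. Related descriptions
of $\Int_{\F}(G)$ by means of chief factors are due to Beidleman and Heineken
\cite{BH} for soluble $G$, and to Murashka and Kuptsova \cite[Theorem 5]{MK} in
general.

Our simplification is that irreducibility is not needed at these points. If $V$
is a normal section of a group $M$ and $O_{p'}(V)=1$, then $O_{p'}(M)$
centralizes $V$. This elementary fact controls the action of an $\F$-maximal
subgroup on the whole of $V$, so the refinement, the two cases and the
reassembly all disappear. For necessity we use the whole regular module, which
removes both the analysis of a smallest critical group and the existence theorem
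for faithful simple modules. The local criterion for $\F$-centrality is not
quoted, and the behaviour of $\Int_{\F}$ and $Z_{\F}$ in subgroups and quotients
is not used.

Several ideas are borrowed. The lifting of a critical subgroup of $G/C_G(V)$
into an $\F$-maximal subgroup in (b) follows Murashka \cite{M1}. The extension
of a module by a critical group in (c) is Skiba's idea, and he obtains his
simple module from the same wreath product. Statement (a) is
\cite[Theorem C(h)]{Sk}; we prove it without local definitions. The handling of
semidirect products in (a) and (b) is in the spirit of the Barnes--Kegel lemma
\cite[IV, 1.5]{DH}. Lemmas 2.1, 2.3 and 2.4 and their proofs are standard (cf.\
\cite[IV, 3.8; IV, 3.16; A, 9.2]{DH}); they are written out so that the argument
is complete.

Section 2 contains four lemmas, Section 3 the proofs of the theorems, and
Section 4 two illustrations. Other notation follows \cite{DH}.

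\section{Preliminaries}

In this section and the next, $\F$ is a hereditary saturated formation with
$\pi(\F)\ne\varnothing$. In Lemmas 2.1--2.3, $p$ is a prime in $\pi(\F)$. We
quote one result.

\medskip

{\bf Gasch\"utz--Lubeseder--Schmid theorem} \cite[IV, 4.6 and 3.2]{DH}.
{\sl Every non-empty saturated formation $\F$ is local. That is, there are
formations $f(q)$, one for each prime $q$ and possibly empty, such that
$X\in\F$ if and only if $X/O_{q',q}(X)\in f(q)$ for all $q\in\pi(X)$.}

\medskip

From the identity $(X/N)^{\F(p)}=X^{\F(p)}N/N$ we see that $F(p)$ is a formation
and that
$$X\in F(p)\quad\text{whenever $X/N\in F(p)$ for a normal $p$-subgroup $N$ of
$X$.} \eqno(1)$$

{\bf Lemma 2.1.} $F(p)\subseteq\F$.

{\bf Proof.} Take $f$ as above. As $p\in\pi(\F)$, the formation $f(p)$ is
non-empty. So $f(p)\cap\F$ contains $Y/O_{p',p}(Y)$ for every $Y\in\F$, and
hence contains $\F(p)$. Let $X\in F(p)$ and $R=X^{\F(p)}$. Then $R$ is a
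$p$-group and $X/R\in f(p)\cap\F$. The group $X/O_{p',p}(X)$ is a quotient of
$X/R$, so it lies in $f(p)$. If $q\in\pi(X)$ and $q\ne p$, then $q\in\pi(X/R)$
and $R\le O_{q'}(X)$, so
$X/O_{q',q}(X)\simeq (X/R)/O_{q',q}(X/R)\in f(q)$. Thus $X\in\F$. \hfill$\square$

\medskip

The next lemma is the basis of both implications.

\medskip

{\bf Lemma 2.2.} {\sl Let $M\in\F$, and let $K\le H$ be normal subgroups of $M$
with $O_{p'}(H/K)=1$. Then $M/C_M(H/K)\in F(p)$.}

{\bf Proof.} The image of $H\cap O_{p'}(M)$ in $H/K$ is a normal $p'$-subgroup,
so
$$[H,O_{p'}(M)]\le H\cap O_{p'}(M)\le K.$$
Hence $M/C_M(H/K)$ is a quotient of $M/O_{p'}(M)$. The latter is an extension of
a $p$-group by $M/O_{p',p}(M)\in\F(p)$, and so lies in $F(p)$. \hfill$\square$

\medskip

Recall that $C_p\wr X=B\rtimes X$, where $B$ is the regular
$\mathbb{F}_pX$-module. In particular, $X$ acts faithfully on $B$.

\medskip

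{\bf Lemma 2.3.} {\sl The formation $F(p)$ is hereditary.}

{\bf Proof.} Let $Y\le X\in F(p)$. By (1) and Lemma 2.1, the group
$C_p\wr X=B\rtimes X$ lies in $\F$, and hence so does $BY$. By Lemma 2.2,
$Y\simeq BY/C_{BY}(B)\in F(p)$. \hfill$\square$

\medskip

{\bf Lemma 2.4.} {\sl If $N$ is a normal subgroup of a group $E$ and
$E/N\in\F$, then $E=TN$ for some subgroup $T\in\F$.}

{\bf Proof.} Choose $T$ minimal with $E=TN$. A maximal subgroup $T_1$ of $T$ not
containing $T\cap N$ would satisfy $T=T_1(T\cap N)$, and so $E=T_1N$. Hence
$T\cap N\le\Phi(T)$. Since $T/(T\cap N)\simeq E/N$, saturation gives $T\in\F$.
\hfill$\square$

\section{Proofs of Theorems A, B and C}

{\bf Proof of Theorem C.} (a) Let $M$ be an $\F$-maximal subgroup of $G$, let
$N=Z_{\F}(G)$, and put $E=MN$. It suffices to show that $E\in\F$, for then
$N\le M$. We have $E/N\in\F$. Descending a chief series of $G$ from $N$ to $1$,
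we need only check that $E/H\in\F$ implies $E/K\in\F$ for each chief factor
$V=H/K$ of $G$ below $N$.

By Lemma 2.4, $E=TH$ with $T\in\F$. Let $T$ act on $V$ by conjugation, and put
$C=C_G(V)$. The map $(v,t)\mapsto((v,tC),t)$ embeds $V\rtimes T$ in
$(V\rtimes(G/C))\times T\in\F$. So $V\rtimes T\in\F$. The homomorphism
$(hK,t)\mapsto htK$ maps this group onto $E/K$, whence $E/K\in\F$.

\medskip

(b) Write $V=H/K$, $C=C_G(V)$ and $A=G/C$. Every $\F$-maximal subgroup of $G$
contains $H$, so $p\in\pi(\F)$. Also $O_{p'}(V)=1$, since $V$ is
characteristically simple and $p$ divides $|V|$.

We claim that $A\in F(p)$. If not, let $E/C$ be minimal among the subgroups of
$A$ outside $F(p)$. It is $F(p)$-critical, so it lies in $\F$ by hypothesis. By
Lemma 2.4, $E=TC$ with $T\in\F$. Choose an $\F$-maximal subgroup $M$ of $G$
containing $T$. As $H\le M$, Lemma 2.2 gives
$$E/C\le MC/C\simeq M/C_M(V)\in F(p).$$
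Then $E/C\in F(p)$ by Lemma 2.3, contrary to its choice. This proves the claim.

Now put $S=V\rtimes A$. As a group of automorphisms of $V$, the group $A$
contains the inner automorphisms, because these are induced by $H$. Therefore
$S/C_S(V)\simeq A\simeq S/V$. Since $V\cap C_S(V)=Z(V)$ and $F(p)$ is a
formation, $S/Z(V)\in F(p)$. But $Z(V)$ is a $p$-group, as $O_{p'}(V)=1$. So
$S\in F(p)\subseteq\F$ by (1) and Lemma 2.1, and $V$ is $\F$-central.

\medskip

(c) Let $W=C_p\wr X=B\rtimes X$, and let $M$ be an $\F$-maximal subgroup of $W$.
The group $MB/B$ lies in $\F$, so it is a proper subgroup of $W/B\simeq X$ and
therefore lies in $F(p)$. By (1) and Lemma 2.1, $MB\in\F$, which forces
$B\le M$. Thus $B\le\Int_{\F}(W)$.

Suppose that $B\le Z_{\F}(W)$, and let $V$ be a chief factor of $W$ below $B$.
Since $B$ centralizes $V$, we have $V\rtimes(X/C_X(V))\in\F$. Lemma 2.2, applied
to this group and its normal subgroup $V$, gives $X/C_X(V)\in F(p)$. So
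$X^{F(p)}$ centralizes every such $V$. In a basis of $B$ adapted to a chief
series of $W$ through $B$, the group $X^{F(p)}$ is then faithfully represented
by unitriangular matrices over $\mathbb{F}_p$, and so is a $p$-group. By (1),
$X\in F(p)$, although $X$ is $F(p)$-critical. Hence $B\nleq Z_{\F}(W)$, and
$(*)$ fails in $W$. \hfill$\square$

\medskip

{\bf Proof of Theorem A.} If the boundary condition holds, then for every $G$ we
have $\Int_{\F}(G)\le Z_{\F}(G)$ by Theorem C(b), and Theorem C(a) gives
equality. If it does not hold, Theorem C(c) supplies a group in which $(*)$
fails. \hfill$\square$

\medskip

{\bf Proof of Theorem B.} If $G$ is soluble, so are all subgroups of the groups
$G/C_G(V)$. Hence the boundary condition in the class of all soluble groups
gives $(*)$ for $G$, by Theorem C(a) and (b). If that condition does not hold,
we may take $X$ soluble in Theorem C(c), and then $(*)$ fails in the soluble
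group $C_p\wr X$. \hfill$\square$

\section{Two classes of groups and the boundary condition}

We illustrate the two implications on known cases (cf.\ \cite[Proposition 4.1 and
Example 5.13]{Sk}).

\medskip

{\bf Nilpotent groups.} Here $F(p)$ is the class of $p$-groups. The
$F(p)$-critical groups have prime order and so are nilpotent. Theorem A
therefore gives Baer's theorem.

\medskip

{\bf Supersoluble groups.} The Frobenius group $C_7\rtimes C_6$ is supersoluble,
so the formation $F(7)$ contains $C_6$, and with it $C_2$, $C_3$ and
$C_2\times C_2$. Thus all proper subgroups of $A_4$ lie in $F(7)$. Since $A_4$
is not supersoluble, it is $F(7)$-critical by Lemma 2.1. By Theorem C(c), $(*)$
fails in the soluble group $C_7\wr A_4$.

\end{document}
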